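\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{introA}{Theorem \ref{THM:main}}
\newtheorem*{introB}{Theorem \ref{THM:graph}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Book}{\mathbb{B}}
\newcommand{\sub}{\varphi}
\newcommand{\TS}{\Omega}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}

\title[Beyond tameness]{Beyond tameness: substitution tiling spaces as stationary inverse limits}
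\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inverse limit presentations of the tiling spaces of arbitrary one-dimensional substitutions. Maloney and Rust proved that the tiling space of a tame recognisable substitution is the inverse limit of a finite complex under a single self-map. We remove the hypothesis of tameness. This follows from a result with no hypothesis at all: every substitution tiling space, with its substitution map, is the global attractor of a self-map of a finite two-dimensional complex.

We then determine the least dimension of a complex that presents the substitution map of a recognisable substitution. It is one if only finitely many sequences of the subshift are periodic under substitution, and two otherwise. Two examples show that, even up to homeomorphism, the dimension cannot be lowered and recognisability cannot be omitted.
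\end{abstract}

\maketitle

\section{Preliminaries}\label{SEC:prelims}

\subsection{Outline}
The purpose of this paper is to find the full range of the Anderson--Putnam theorem in one dimension. For a primitive recognisable substitution $\sub$, that theorem \cite{AP} identifies the substitution map $F$ on the tiling space $\TS_\sub$ with the shift $\hat f$ on an inverse limit $\varprojlim(\Gamma,f)$, where $\Gamma$ is a finite graph. Maloney and Rust \cite[Section 4]{MR} replaced primitivity by \emph{tameness}, the requirement that only finitely many legal words stay bounded under substitution. Tameness and recognisability together exclude all periodic tilings (Remark \ref{REM:aperiodic}), so their theorem does not apply to a substitution as simple as $a\mapsto aab$, $b\mapsto b$.

Other parts of the theory have since been extended to all substitutions. These include recognisability at non-periodic points and the finiteness of the set of subsystems \cite{BSTY,BPR}; see \cite{W} for geometric versions. Stationary graph coverings are known for some non-primitive substitutions \cite{Sh}. We know of no inverse limit theorem that covers all recognisable substitutions, and we prove one in Section \ref{SEC:general}.

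\begin{introA}
Let $\sub$ be any substitution with non-empty subshift. There exist a finite $2$-complex $\Gamma$, a map $f\colon\Gamma\to\Gamma$ and an embedding $e\colon\TS_\sub\to\Gamma$ such that
\[
f\circ e=e\circ F\qquad\text{and}\qquad \bigcap_{k\ge0}f^k(\Gamma)=e(\TS_\sub).
\]
In particular, if $\sub$ is recognisable, then there is a homeomorphism $\TS_\sub\to\varprojlim(\Gamma,f)$ that conjugates $F$ to $\hat f$.
\end{introA}

Since $\hat f$ is always a homeomorphism, recognisability is also necessary for the last conclusion. In Section \ref{SEC:applications} we use the proof to compute the rational \v{C}ech cohomology of every substitution tiling space from a single graph.

Section \ref{SEC:graph} decides when the second dimension is needed. Let $\Per(\sub)$ be the set of sequences in the subshift that are fixed by some positive power of $\sub$, and let $\Gamma_N$ be the graph of $N$-collared tiles.

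\begin{introB}
For a recognisable substitution $\sub$, the following are equivalent.
\begin{enumerate}
\item $\Per(\sub)$ is finite.
\item The natural map $\TS_\sub\to\varprojlim(\Gamma_N,f_N)$ is a homeomorphism for all large $N$.
\item $F$ is conjugate to $\hat f$ for some self-map $f$ of a finite graph.
\item $F$ is conjugate to $\hat f$ for some surjective self-map $f$ of a finite complex.
\end{enumerate}
\end{introB}

Condition (1) holds for all tame substitutions and for some wild ones. The map $f$ of Theorem \ref{THM:main} is not surjective, and (4) shows that in general this is unavoidable.

One might hope to do better by asking only for a homeomorphism, unrelated to $F$. Section \ref{SEC:examples} rules this out. There we give a recognisable substitution whose tiling space is not $\varprojlim(\Gamma,f)$ for any finite graph (Proposition \ref{PROP:no-graph}), and a tame substitution whose tiling space is not $\varprojlim(\Gamma,f)$ for any finite complex (Proposition \ref{PROP:no-complex}).

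\subsection{Subshifts and Tiling Spaces}
We use the terminology of \cite{MR}. Let $\sub\colon\Al\to\Al^+$ be a substitution on a finite alphabet. Its subshift $X=X_\sub\subset\Al^\Z$, with shift map $\sigma$, consists of the sequences all of whose subwords occur in words $\sub^k(a)$. We assume throughout that $X$ is non-empty. Words occurring in $X$ are \emph{legal}. We write $u^\infty$ for $\ldots uu.uu\ldots$.

A word $u$ is \emph{bounded} if $\sup_k|\sub^k(u)|<\infty$, and \emph{expanding} otherwise. The substitution is \emph{tame} if it has finitely many bounded legal words, and \emph{wild} otherwise.

The tiling space $\TS=\TS_\sub$ is the quotient of $X\times\R$ by $(x,t+1)\sim(\sigma x,t)$. We regard $T=(x,t)$ as the tiling in which $[i-t,i+1-t]$ carries the label $x_i$, and we write $T+s=(x,t+s)$. The substitution map is
\[
F(x,t)=(\sub(x),|\sub(x_0)|\,t),\qquad 0\le t\le1.
\]
It is continuous, and it is surjective because every element of $X$ is a shift of an element of $\sub(X)$ \cite[Section 3]{BPR}. We call $\sub$ \emph{recognisable} if $F$ is injective.

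Consider the following self-maps of finite sets:
\begin{itemize}
\item the maps sending a letter $a$ to the first, or the last, letter of $\sub(a)$;
\item the maps sending an expanding letter $a$ to the first, or the last, expanding letter of $\sub(a)$;
\item the map $\sub$ on the set of words $\sub^k(a)$ with $a$ a bounded letter and $k\ge0$.
\end{itemize}
Fix $m\ge1$ such that all of their $m$th powers are idempotent, and put $\psi=\sub^m$. In particular $\psi^2=\psi$ on bounded words. We always let $\psi$ act on $X_\sub$, which may be larger than $X_\psi$.

\subsection{Approximants and Inverse Limits}
Maps between spaces are continuous, and complexes are simplicial. Two tilings \emph{agree on} an open interval $I$ if the same labelled tiles meet $I$ in both. As in \cite{BDHS}, we form the quotient $\Gamma(I)$ of $\TS$ by this relation.

For integers $l,r\ge1$, the space $\Gamma_{l,r}=\Gamma((-l,r))$ is a finite graph. Its edges are the legal words of length $l+r+1$ and its vertices are those of length $l+r$. The map $F$ induces a self-map of $\Gamma_{l,r}$. We write $\Gamma_N=\Gamma_{N,N}$, with induced map $f_N$ and quotient map $\Pi_N$. This is the $N$-collared Anderson--Putnam complex, except that endpoints of edges are glued whenever their words match. For recognisable $\sub$, the \emph{natural map} $\TS\to\varprojlim(\Gamma_N,f_N)$ is $T\mapsto(\Pi_NF^{-j}T)_{j\ge0}$.

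For a self-map $f$ of a finite complex $\Gamma$, the \emph{shift} on $\varprojlim(\Gamma,f)$ is the homeomorphism $\hat f(z_0,z_1,\ldots)=(f(z_0),z_0,z_1,\ldots)$. Fix a compatible metric on the inverse limit, and let $\mu_j$ be the largest diameter of a fibre of the $j$th projection $\pr_j$. Then $\mu_j$ decreases to $0$. Since $\pr_{i+j}\hat f^{\,i}=\pr_j$,
\begin{equation}\label{EQ:asymptotic}
\pr_j(z)=\pr_j(z')\quad\Longrightarrow\quad d(\hat f^{\,i}z,\hat f^{\,i}z')\le\mu_{i+j}\quad\text{for all }i\ge0.
\end{equation}

\section{The General Case}\label{SEC:general}

This section is devoted to the following theorem.

\begin{thm}\label{THM:main}
Let $\sub$ be any substitution with non-empty subshift. There exist a finite $2$-complex $\Gamma$, a map $f\colon\Gamma\to\Gamma$ and an embedding $e\colon\TS_\sub\to\Gamma$ such that
\[
f\circ e=e\circ F\qquad\text{and}\qquad \bigcap_{k\ge0}f^k(\Gamma)=e(\TS_\sub).
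\]
In particular, if $\sub$ is recognisable, then there is a homeomorphism $\TS_\sub\to\varprojlim(\Gamma,f)$ that conjugates $F$ to $\hat f$.
\end{thm}

The proofs in \cite{AP,MR} rest on forcing the border: knowledge of a tiling on a window gives, after substitution, knowledge on a larger window. This fails when the window contains only bounded letters. We show that the window can still be enlarged by a small amount, up to a small homotopy. We then embed the resulting graphs in one $2$-complex, each very close to its predecessor, and build a map that pushes a neighbourhood of each graph into a neighbourhood of the next. This last step is in the spirit of G\"unther and Segal \cite{GS}, who realised finite-dimensional compacta of polyhedral shape as attractors of flows. Our spaces need not have polyhedral shape, and the dynamics on the attractor is prescribed.

\subsection{Stable Words}
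The difficulty in enlarging the window is concentrated in the following words.

\begin{defn}
Let $a,b$ be letters and let $w$ be a non-empty word. The word $awb$ is \emph{stable} if it is legal, $\psi(w)=w$, $\psi(a)$ ends with $a$, and $\psi(b)$ begins with $b$. Let $E(w)$ be the bipartite graph, without isolated vertices, that has an edge from a left vertex $a$ to a right vertex $b$ for each stable word $awb$.
\end{defn}

The next lemma is a variant of the known description of long bounded words; see \cite{KS} and \cite[Section 3]{H}. We include a proof because $a$ and $b$ may be expanding.

\begin{lemma}\label{LEM:structure}
There exist an integer $D\ge0$ and a finite set $\mathcal U$ of non-empty words $u$, each satisfying $\psi(u)=u$ and $u^\infty\in X$, with the following property. Every stable word has the form $\alpha y\beta$, where $|y|\le D$ and each of $\alpha,\beta$ is empty or is a subword of $u^\infty$ for some $u\in\mathcal U$.
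\end{lemma}

\begin{proof}
For an expanding letter $c$, let $c^-$ and $c^+$ be the first and last expanding letters of $\psi(c)$. Let $L(c)$ and $R(c)$ be the longest bounded prefix and suffix of $\psi(c)$. By the choice of $m$, we have $c^{--}=c^-$ and $c^{++}=c^+$. Let $\mathcal U$ consist of the non-empty words among the $\psi(R(c^+))$ and $\psi(L(c^-))$. Each such word $u$ is fixed by $\psi$. Also $u^j$ occurs in $\psi^{j+1}(c^+)$ or $\psi^{j+1}(c^-)$, so $u^\infty\in X$.

Call a maximal, possibly empty, block of bounded letters in a word a \emph{gap}. On each side a gap is flanked by an expanding letter or by an end of the word. We treat an end as a symbol $*$ with $*^\pm=*$ and with $L(*)$, $R(*)$ empty. A gap of $\psi(V)$ either is a gap of a single word $\psi(c)$, or equals $R(c)\psi(z)L(d)$ for a gap $z$ of $V$ flanked by $c$ and $d$. In the second case it is flanked by $c^+$ and $d^-$.

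Let $awb$ be stable. It occurs in some $\psi^k(\sub^i(c'))$ with $0\le i<m$; let $z$ be the gap that contains this occurrence of $w$. Then $z$ is obtained by $j\ge0$ steps of the second kind from a gap $z_0$ of one of the finitely many words $\sub^i(c'')$, $0\le i\le m$. Let $c,d$ flank $z_0$. If $j=0$, then $|awb|\le|z_0|+2$. If $j\ge1$, then $z$ is flanked by $c^+$ and $d^-$, and by induction
\[
\psi(z)=u^{j-1}\,\psi\bigl(R(c)z_0L(d)\bigr)\,v^{j-1},\qquad u=\psi(R(c^+)),\quad v=\psi(L(d^-)).
\]
The bounded letters of $awb$ are fixed by $\psi$, so they form a subword of $\psi(z)$. If $a$ is expanding, then this subword is a prefix of $\psi(z)$ and $a=c^+$. In that case $u$ is empty, because $\psi(a)$ ends with $a$. The same applies to $b$ and $v$. Hence $awb$ is a subword of $u^{j-1}y'v^{j-1}$, where $y'$ is $\psi(R(c)z_0L(d))$ extended by whichever of $a,b$ are expanding. There are finitely many possibilities for $z_0$ and $y'$, and this gives $D$.
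\end{proof}

\begin{lemma}\label{LEM:tree}
There exists $n_0$ such that, whenever $|w|\ge n_0$, the graph $E(w)$ is empty or is a tree of diameter at most $3$.
\end{lemma}

\begin{proof}
Let $P\ge1$ be a common multiple of the lengths of the words in $\mathcal U$, and put $n_0=3P+2D$. For $w=w_1\cdots w_n$ with $n\ge n_0$, set $a^*=w_P$ and $b^*=w_{n+1-P}$.

Suppose that $awb=\alpha y\beta$ is stable and $a\ne a^*$. Then $|\alpha|\le P$, so $w_{P+D}\cdots w_nb$ is a subword of $v^\infty$ for some $v\in\mathcal U$. In particular $b=b^*$. Symmetrically, if $b\ne b^*$, then $a=a^*$ and $a^*w_1\cdots w_{n+1-P-D}$ is a subword of $u^\infty$ for some $u\in\mathcal U$.

Thus every edge of $E(w)$ meets the left vertex $a^*$ or the right vertex $b^*$. If all edges meet the same one of these, then $E(w)$ is a star. Otherwise both of the periodic words above are present. They overlap in at least $P$ letters, so $a^*wb^*$ is a subword of $u^\infty$ and is therefore stable. Then $E(w)$ consists of the edge $a^*b^*$ with leaves attached to its ends.
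\end{proof}

\subsection{A Chain of Graphs}\label{SUBSEC:chain}
We give each metric graph its path metric, truncated at $1$. We write $\simeq_\delta$ for a homotopy whose tracks have diameter at most $\delta$.

\begin{defn}
A \emph{model} is a triple $(G,\pi,\theta)$, where $G$ is a finite metric graph, $\pi\colon\TS\to G$ is a surjective map and $\theta$ is a self-map of $G$. A \emph{$\delta$-move} from $(G,\pi,\theta)$ to $(G',\pi',\theta')$ consists of a $1$-Lipschitz map $p\colon G'\to G$ and a map $g\colon G\to G'$ such that
\[
p\pi'=\pi,\qquad pg\simeq_\delta\theta,\qquad gp\simeq_\delta\theta',\qquad d(\theta'\pi',\pi'F)\le\delta.
\]
\end{defn}

If $p\theta'=\theta p$, and if $q\colon G\to G'$ satisfies $pq\simeq_\delta\id$ and $qp\simeq_\delta\id$, then $g=q\theta$ has the two required homotopies. We call such a map $q$ a \emph{$\delta$-inverse} of $p$. Each $\Gamma_{l,r}$ is regarded as a model, with edges of length $1$ and the self-map induced by $F$.

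\begin{prop}\label{PROP:chain}
Let $l,r\ge1$ with $l+r\ge n_0$, and let $\delta>0$. There is a finite sequence of $\delta$-moves from $\Gamma_{l,r}$ to $\Gamma_{l,r+1}$, and there is one from $\Gamma_{l,r}$ to $\Gamma_{l+1,r}$.
\end{prop}

\begin{proof}
The two statements are mirror images, so we prove the first. Put $n=l+r$; below, $w$ always has length $n$. All of our graphs are quotients of $\TS$, and each $p$ is the map induced by the identity of $\TS$. It preserves lengths of paths, so it is $1$-Lipschitz.

\emph{The graphs.} For $0\le s\le1$ put $G(s)=\Gamma((-l,r+s))$. For $0<s<1$ this graph has
\begin{itemize}
\item a \emph{main vertex} and a \emph{fork} for each legal word of length $n+1$, joined by a \emph{handle} of length $1-s$;
\item a \emph{bristle} of length $s$ from the fork $aw$ to the main vertex $wb$, for each legal word $awb$.
\end{itemize}
A tiling $(x,t)$ with $x_{-l}\cdots x_{r+1}=awb$ lies over the handle $aw$ if $0\le t\le1-s$, and over the bristle $awb$ if $1-s\le t\le1$.

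\emph{Recentring.} For a tiling $T$, consider the step function equal to $|\sub(a)|-1$ on each tile labelled $a$. Let $\lambda(T)$ and $\rho(T)$ be its integrals over $(-l,0)$ and $(0,r)$. These are non-negative and continuous in $T$. If $T,T'$ agree on $(-l,r+s)$ with $s\ge0$, then they have the same $\lambda$ and $\rho$, and $FT,FT'$ agree on $(-l-\lambda,r+s+\rho)$.

Choose $0<\kappa\le\min\{\delta,1/2\}$ with $\kappa|\rho-\lambda|\le\delta$ on $\TS$, and put $\eps=\kappa/4$. For $0\le u\le\kappa$ define
\[
F_u(T)=F(T)+u\bigl(\rho(T)-\lambda(T)\bigr).
\]
The translation changes the gains $\lambda,\rho$ into $(1-u)\lambda+u\rho$ and $u\lambda+(1-u)\rho$. Hence
\begin{equation}\label{EQ:gain}
T,T'\text{ agree on }(-l,r+s)\ \Longrightarrow\ F_uT,F_uT'\text{ agree on }(-l,r+s+u(\lambda+\rho)).
\end{equation}
In particular the homotopy $F_u$ descends to every $G(s)$, with tracks of diameter at most $\delta$.

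\emph{Step 1.} On $G(0)=\Gamma_{l,r}$, replace the map induced by $F$ with the map induced by $F_\kappa$. This is a $\delta$-move with $p=\id$.

\emph{Step 2.} We separate the bristles that are not stable, by passing to an eventual range in the manner of \cite{BD}. Let $S_0$ be the set of legal words of length $n+2$. For $S\subset S_0$, form $G^S$ from $G(\eps)$ by identifying
\begin{itemize}
\item the bristles $awb$ and $awb'$, whenever both lie in $S$;
\item the main vertices $wb$ and $wb'$, whenever both are ends of bristles in $S$.
\end{itemize}
Then $G^{S_0}=G(0)$ and $G^{\varnothing}=G(\eps)$.

When $|\sub(w)|=n$, let $\Phi(awb)$ be the word $\sub(w)$ preceded by the last letter of $\sub(a)$ and followed by the first letter of $\sub(b)$. This defines a partial self-map $\Phi$ of $S_0$. The sets $S_{i+1}=\Phi(S_i)$ decrease, so they are eventually equal to the set $S_\infty$ of $\Phi$-periodic words. By the choice of $m$, these are exactly the stable words of length $n+2$.

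We claim that $F_\kappa$ induces a map $g\colon G^{S_i}\to G^{S_{i+1}}$. Let $T,T'$ have the same image in $G^{S_i}$, so that they agree on $(-l,r)$. If they agree on $(-l,r+\eps)$, or if $\lambda+\rho\ge1/4$, then by \eqref{EQ:gain} the tilings $F_\kappa T$ and $F_\kappa T'$ have the same image already in $G(\eps)$. In the remaining case, $T=(x,t)$ and $T'=(x',t)$ with $1-\eps<t\le1$, and
\[
x_{-l}\cdots x_{r+1}=awb,\qquad x'_{-l}\cdots x'_{r+1}=a'wb'.
\]
At least half of each tile of $w$ lies in $(-l,r)$, so $\lambda+\rho<1/4$ forces $|\sub(w)|=n$. Thus $\rho=0$, and
\[
F_\kappa T=(\sub(x),t'),\qquad F_\kappa T'=(\sub(x'),t'),\qquad t'=t-\kappa\lambda\in(0,t].
\]
In positions $-l,\ldots,r+1$ the sequences $\sub(x)$ and $\sub(x')$ read $\Phi(awb)$ and $\Phi(a'wb')$.

If $t<1$, then $a=a'$ and both $awb$ and $awb'$ lie in $S_i$. Their $\Phi$-images lie in $S_{i+1}$ and differ at most in the last letter. So $F_\kappa T$ and $F_\kappa T'$ lie over one point of a handle, or over corresponding points of bristles identified in $G^{S_{i+1}}$. If $t=1$, then $\lambda=0$ and $t'=1$. The vertices $wb$ and $wb'$ are ends of bristles in $S_i$, so their images are ends of bristles in $S_{i+1}$ with middle word $\sub(w)$, and these are identified. This proves the claim.

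The self-maps of $G^{S_i}$ and $G^{S_{i+1}}$ induced by $F_\kappa$ are $pg$ and $gp$. We therefore reach $G^{S_\infty}$ in finitely many $\delta$-moves.

\emph{Step 3.} Consider $p\colon G(\eps)\to G^{S_\infty}$, which commutes with the maps induced by $F_\kappa$. The stable bristles with middle word $w$ form a copy of $E(w)$. If it is non-empty, then it is a tree by Lemma \ref{LEM:tree}, and $p$ maps it onto a star. The map $p$ makes no other identifications.

Let $Z_w$ be the closed $(\eps/3)$-neighbourhood of this copy. The $Z_w$ are disjoint trees of diameter at most $4\eps\le\delta$, and so are the $p(Z_w)$. Define $q=p^{-1}$ outside the interiors of the $p(Z_w)$, and extend it by any maps $p(Z_w)\to Z_w$. Extensions exist because trees are contractible. Then $pq$ and $qp$ send each of these trees into itself and are the identity outside their interiors. Homotopies along geodesics in the trees show that $q$ is a $\delta$-inverse of $p$.

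\emph{Step 4.} On $G(\eps)$, return from $F_\kappa$ to $F$, as in Step 1.

\emph{Step 5.} Let $\eps\le s<s'\le1$ with $s'-s\le\delta$. Let $\chi\colon[0,1]\to[0,1]$ fix $0$ and $1$, send $1-s$ to $1-s'$, and be affine in between. The map $(x,t)\mapsto(x,\chi(t))$ induces a map $q\colon G(s)\to G(s')$. Since $0\le t-\chi(t)\le\delta$, the linear homotopy from $\chi$ to the identity never moves a point from a handle into a bristle. It therefore descends to both $G(s)$ and $G(s')$, and shows that $q$ is a $\delta$-inverse of $p\colon G(s')\to G(s)$. Finitely many such moves lead from $G(\eps)$ to $G(1)=\Gamma_{l,r+1}$.
\end{proof}

\subsection{Embedding in a Book}
Let $\Book\subset\R^3$ be the union of three half-planes, the \emph{pages}, with a common boundary line, the \emph{spine}.

Let $G$ be one of the graphs in the proof of Proposition \ref{PROP:chain}, or in its mirror image. Its main vertices are the images of the tilings $(x,0)$. Deleting small open stars about them leaves disjoint compact trees, each with at most one branch point. We call these \emph{brooms}. For each of the maps $p\colon G'\to G$ in that proof, the main vertices of $G'$ are exactly the preimages of those of $G$. The preimage of a broom is a broom or a disjoint union of arcs. On it, $p$ either identifies some whole bristles, or folds initial segments of the bristles onto the handle.

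Call a piecewise linear embedding $G\to\Book$ \emph{good} if it sends the main vertices to the spine and meets the spine at only finitely many other points, where it is an arc passing from one page to another.

\begin{lemma}\label{LEM:book}
Each $\Gamma_{l,r}$ has a good embedding. If $p\colon G'\to G$ is one of the maps above and $e$ is a good embedding of $G$, then $ep$ is a uniform limit of good embeddings of $G'$.
\end{lemma}

\begin{proof}
We need a relative form of the classical fact that every finite graph embeds in a book with three pages (see \cite{BK}). Let $B\subset\Book$ be a union of three polygonal half-discs with a common diameter on the spine. Let $W$ be a finite graph, some of whose leaves are assigned to distinct points of the frontier of $B$, off the spine. Then $W$ embeds in $B$ with those leaves as assigned, the rest of $W$ in the interior of $B$, and all other vertices on the spine.

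Indeed, two of the half-discs form a disc $\Delta$. Join the assigned points in the third page to the spine by disjoint arcs, and use the ends of these arcs in their place. Draw $W$ in $\Delta$, with its vertices where required and with finitely many transverse double points. A piecewise linear homeomorphism of $\Delta$, fixing the boundary and the vertices, moves each double point to the spine so that one of its two strands runs along the spine there. Push these short strands into the third page. After a small perturbation, the open edges meet the spine only where they change page. Taking $W=\Gamma_{l,r}$ proves the first statement.

For the second, choose small disjoint sets $B_v$ of this kind about the images of the main vertices $v$ of $G$, each meeting $e(G)$ in a star. Let $Y$ be one of the remaining brooms. Its branch point, if any, is sent to the interior of a page, and its arcs meet the spine only to change page. So $e(Y)$ lies in an arbitrarily thin disc $\Delta_Y\subset\Book$. We take these discs to be disjoint, and to meet the $B_v$ only in short arcs at the tips of the brooms.

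Embed $p^{-1}(Y)$ in $\Delta_Y$, close to $ep$, as follows. Draw identified bristles side by side. Draw folded segments side by side along the handle, in the order in which the corresponding bristles leave the fork of $e(Y)$. Put the result in general position with respect to the spine. What remains of $G'$ is, for each $v$, a finite graph whose leaves have been assigned to the frontier of $B_v$, and we embed it in $B_v$ as above. The resulting embedding is good. It is as close to $ep$ as we wish if the $B_v$ are small and the $\Delta_Y$ are thin.
\end{proof}

\subsection{The Attractor}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Start from $\Gamma_N$ with $2N\ge n_0$. Apply Proposition \ref{PROP:chain} alternately on the right and on the left, with $\delta$ tending to $0$. This gives models $(G_k,\pi_k,\theta_k)$ for $k\ge0$, and $\delta_k$-moves $(p_k,g_k)$ from $G_k$ to $G_{k+1}$, with $\delta_k\to0$. The maps $\pi_k$ together separate the points of $\TS$, and the $p_k$ are $1$-Lipschitz. By compactness, for each $\eta>0$ there exist $k_0$ and $\gamma>0$ such that
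\begin{equation}\label{EQ:separate}
k\ge k_0,\quad d(\pi_kT,\pi_kT')\le\gamma\quad\Longrightarrow\quad d(T,T')\le\eta.
\end{equation}

We choose good embeddings $e_k\colon G_k\to\Book$, compact polyhedral neighbourhoods $V_k$ and $U_k$ of $e_k(G_k)$ in $\Book$ with $V_k\subset\inte U_k$, and maps $\tau_k\colon U_k\to G_k$ with $\tau_ke_k=\id$, such that
\begin{itemize}
\item[(a)] $d(e_k\tau_k(y),y)\le2^{-k}$ for $y\in U_k$;
\item[(b)] $U_{k+1}\subset\inte V_k$;
\item[(c)] $e_kp_k\simeq_{2^{-k}}e_{k+1}$ as maps into $V_k$;
\item[(d)] there is a homotopy from $\tau_k|_{U_{k+1}}$ to $p_k\tau_{k+1}$ whose tracks, and their images under $g_k$, have diameter at most $2^{-k}$.
\end{itemize}
This is done by induction. Each $\tau_k$ comes from a neighbourhood retraction onto $e_k(G_k)$, and (a) holds once $U_k$ is thin. Given the data at stage $k$, use Lemma \ref{LEM:book} to choose $e_{k+1}$ very close to $e_kp_k$, and then choose $U_{k+1}$ very thin. On $U_{k+1}$ the map $\tau_k$ is then close to $\tau_ke_{k+1}\tau_{k+1}$, which is close to $p_k\tau_{k+1}$. Sufficiently close maps into a compact polyhedron are joined by a small homotopy, so (b)--(d) follow.

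\emph{The embedding.} By (c), the maps $e_k\pi_k$ converge uniformly to a map $e$, with $d(e,e_k\pi_k)\le2^{1-k}$. Its image lies in $\Lambda=\bigcap U_k=\bigcap V_k$. If $y\in U_k$ and $\pi_kT=\tau_k(y)$, then by (a)
\begin{equation}\label{EQ:near}
d(y,eT)\le3\cdot2^{-k}.
\end{equation}
Such a $T$ always exists, so $e(\TS)=\Lambda$. For $k>j$, condition (d) gives $d(\tau_j,p_j\cdots p_{k-1}\tau_k)\le2^{1-j}$ on $U_k$. Evaluating at $e_k\pi_kT$ and letting $k\to\infty$, we get $d(\tau_je,\pi_j)\le2^{1-j}$. By \eqref{EQ:separate}, $e$ is injective.

\emph{The map.} Put $\zeta_k=e_{k+1}g_k\tau_k\colon U_k\to V_{k+1}$. For $k\ge1$ we have on $U_k$ the homotopies
\[
\zeta_{k-1}\ \simeq\ e_kg_{k-1}p_{k-1}\tau_k\ \simeq\ e_k\theta_k\tau_k\ \simeq\ e_kp_kg_k\tau_k\ \simeq\ \zeta_k.
\]
They come, in order, from (d), from the two moves at $G_k$, and from (c). All of them take values in $V_k$. Let $D_k\colon U_k\times[0,1]\to V_k$ be their concatenation. Choose $u_k\colon U_k\to[0,1]$ equal to $0$ on the frontier of $U_k$ and to $1$ on $V_k$. Let $\Gamma=V_0$, which is a finite $2$-complex, and define
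\[
f(y)=\begin{cases}
\zeta_0(y)&\text{if }y\in V_0\setminus\inte U_1,\\
D_k(y,u_k(y))&\text{if }y\in U_k\setminus\inte U_{k+1},\ k\ge1,\\
eFe^{-1}(y)&\text{if }y\in\Lambda.
\end{cases}
\]
On the frontier of $U_{k+1}$ both applicable formulas give $\zeta_k$. So $f$ is well defined, and it is continuous off $\Lambda$.

To prove continuity at $\Lambda$, let $y\in U_k\setminus\inte U_{k+1}$ and choose $T$ with $\pi_kT=\tau_k(y)$. By the construction of $D_k$, the point $f(y)$ is within $2^{-k}$ of a point $e_k\pi_kT'$ with
\[
d(\pi_kT',\theta_k\pi_kT)\le2^{1-k}+\delta_{k-1}+\delta_k.
\]
Also $d(\theta_k\pi_kT,\pi_kFT)\le\delta_{k-1}$. By \eqref{EQ:separate}, $d(T',FT)\to0$ as $k\to\infty$, uniformly in $y$, and hence $d(f(y),eFT)\to0$. Now let $y\notin\Lambda$ tend to $eT_0$. Then $k\to\infty$, and $T\to T_0$ by \eqref{EQ:near}, so $f(y)\to eFT_0$. Thus $f$ is continuous.

On $V_k\setminus U_{k+1}$ we have $f=\zeta_k$, and by construction $f(U_{k+1})\subset V_{k+1}$. Therefore $f(V_k)\subset V_{k+1}$ for all $k$. Since $F$ is surjective, it follows that $\bigcap_kf^k(\Gamma)=\Lambda$.

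Every coordinate of a point of $\varprojlim(\Gamma,f)$ lies in $\Lambda$, so $e$ identifies $\varprojlim(\Gamma,f)$ with $\varprojlim(\TS,F)$. If $\sub$ is recognisable, then $F$ is a homeomorphism, and $T\mapsto(eF^{-j}T)_{j\ge0}$ is the required conjugacy.
\end{proof}

\section{Applications}\label{SEC:applications}

The complex of Theorem \ref{THM:main} is not convenient for calculation. For cohomology the collared graph suffices, even when its inverse limit is the wrong space.

We use two results that hold for every substitution. First, $X$ has only finitely many closed invariant subsets (\cite[Section 5]{BSTY}, \cite[Section 10]{BPR}). Second, a non-periodic tiling has only one preimage under $F$ \cite[Section 5]{BSTY}.

\begin{cor}\label{COR:cohomology}
Let $\sub$ be any substitution, and let $2N\ge n_0$. Then
\[
\check H^*(\TS_\sub;\Q)\cong\varinjlim\bigl(H^*(\Gamma_N;\Q),f_N^*\bigr).
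\]
In particular $\check H^1(\TS_\sub)$ has finite rank. If $\sub$ is recognisable, then the isomorphism holds with integer coefficients.
\end{cor}

\begin{proof}
For a $\delta$-move we have $g^*p^*=\theta^*$ and $p^*g^*=\theta'^*$. So $p^*$ induces an isomorphism $\varinjlim(H^*(G),\theta^*)\to\varinjlim(H^*(G'),\theta'^*)$. By Proposition \ref{PROP:chain}, the same is true of the forgetful maps $\Gamma_{M+1}\to\Gamma_M$ for $M\ge N$. Now $\TS=\varprojlim_M\Gamma_M$. Using the continuity of \v{C}ech cohomology and exchanging two direct limits, we obtain
\[
\varinjlim(\check H^*(\TS),F^*)\cong\varinjlim(H^*(\Gamma_N),f_N^*)
\]
for any coefficients. It remains to see that $F^*$ is an isomorphism, which is clear when $\sub$ is recognisable.

In general, $Y\mapsto F(Y)$ is a surjection of the finite set of closed translation-invariant subsets of $\TS$, hence a bijection. It sends periodic orbits to periodic orbits. So their union $C$, a finite union of circles, satisfies $F(C)=C=F^{-1}(C)$. It follows that $F$ is a relative homeomorphism of the compact pair $(\TS,C)$, and so induces an isomorphism of $\check H^*(\TS,C)$. It permutes the circles of $C$ with non-zero degrees, so it induces an isomorphism of $H^*(C;\Q)$. The five lemma completes the proof.
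\end{proof}

\begin{remark}\label{REM:aperiodic}
If $\sub$ is recognisable, then a power of $F$ maps each circle of $C$ bijectively onto itself. It cannot then stretch any tile on that circle, so the letters there are bounded. Hence a tame recognisable substitution has no periodic tilings. The converse holds by \cite{BKM}. Thus the inverse limit theorem of \cite{MR} covers exactly the aperiodic substitutions.
\end{remark}

\section{The Graph Case}\label{SEC:graph}

We now determine when the complex can be taken to be a graph.

\begin{thm}\label{THM:graph}
For a recognisable substitution $\sub$, the following are equivalent.
\begin{enumerate}
\item $\Per(\sub)$ is finite.
\item The natural map $\TS_\sub\to\varprojlim(\Gamma_N,f_N)$ is a homeomorphism for all large $N$.
\item $F$ is conjugate to $\hat f$ for some self-map $f$ of a finite graph.
\item $F$ is conjugate to $\hat f$ for some surjective self-map $f$ of a finite complex.
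\end{enumerate}
\end{thm}

\begin{lemma}\label{LEM:backward}
If $x^0,x^1,\ldots\in X$ satisfy $\sub(x^{j+1})=x^j$ for all $j$, then $\psi(x^0)=x^0$. In particular, $\Per(\sub)$ is the compact set of fixed points of $\psi$ in $X$.
\end{lemma}

\begin{proof}
Let $\xi^j$ be the right half of $x^{jm}$, so that $\psi(\xi^{j+1})=\xi^j$. The first-letter map of $\psi$ is idempotent, so all the $\xi^j$ begin with the same letter $c$, and $\psi(c)$ begins with $c$. If $\psi(c)\ne c$, then $\xi^0=\lim_j\psi^j(c)$ is fixed by $\psi$. If $\psi(c)=c$, delete this letter from every $\xi^j$ and repeat. Either the first case eventually occurs or every letter of $\xi^0$ is fixed, so $\psi(\xi^0)=\xi^0$. The left half is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:graph}]
Assume (1), and take $N$ so large that distinct elements of $\Per(\sub)$ differ somewhere in positions $-N,\ldots,N-2$. The natural map is continuous. It has dense image because $\Pi_N$ is surjective. By compactness it is enough to prove that it is injective.

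Let $T$ and $T'$ have the same image. Then $F^{-j}T=(x^j,t_j)$ and $F^{-j}T'=(y^j,t_j)$, where $0\le t_j<1$ and $x^j,y^j$ agree in positions $-N,\ldots,N-1$. Moreover
\[
x^j=\sigma^{k_j}\sub(x^{j+1}),\qquad y^j=\sigma^{k_j}\sub(y^{j+1}),\qquad k_j=\bigl\lfloor|\sub(x^{j+1}_0)|\,t_{j+1}\bigr\rfloor.
\]
Suppose that $x^0$ and $y^0$ differ at a negative index. Let $d_j$ be the length of the longest common suffix of the left halves of $x^j$ and $y^j$. Then $d_0<\infty$ and $d_j\ge k_j+d_{j+1}$. So $x^j\ne y^j$ for all $j$, and $k_j=0$ for all large $j$. For such $j$, Lemma \ref{LEM:backward} puts $x^j$ and $y^j$ in $\Per(\sub)$, contrary to the choice of $N$.

If $x^0$ and $y^0$ differ at a positive index, the same count on the right gives $k_j=|\sub(x_0^{j+1})|-1$ for large $j$. Then $\sigma x^j$ and $\sigma y^j$ are distinct elements of $\Per(\sub)$, which is again a contradiction. This proves (2), and (2) clearly implies (3) and (4).

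Assume (3) or (4), and identify $(\TS,F)$ with $(\varprojlim(\Gamma,f),\hat f)$. Every projection $\pr_j$ has image $K=\bigcap_if^i(\Gamma)$, and $K$ is locally connected. Indeed, under (4) we have $K=\Gamma$. Under (3), $K$ has no more components than $\Gamma$, and each of them is a subcontinuum of a finite graph.

Suppose that $\Per(\sub)$ is infinite, and let $z$ be a non-isolated point of it. If $\psi$ fixed neither of the letters $z_{-1}$ and $z_0$, then these letters would determine $z$ among the fixed points of $\psi$, and $z$ would be isolated. If $\psi$ fixes $z_{-1}$, then $\sigma^{-1}z$ is also a non-isolated point of $\Per(\sub)$. So we may assume that $\psi(z_0)=z_0$. Put
\[
Z=\{x\in X:x_0=z_0\},\qquad J=[\tfrac14,\tfrac34].
\]
Then $Z\times J$ is a neighbourhood of $(z,\frac12)$ in $\TS$, and on it $F^m(x,t)=(\psi(x),t)$.

Choose $j$ so large that the fibre of $\pr_j$ through $(z,\frac12)$ lies in the interior of $Z\times J$. Choose a connected neighbourhood $Q$ of $\pr_j(z,\frac12)$ in $K$ with $\pr_j^{-1}(Q)\subset Z\times J$. There is $z'\in\Per(\sub)\setminus\{z\}$ with $\pr_j(z',\frac12)\in Q$. Take $n$ such that $z$ and $z'$ differ in positions $-n,\ldots,n$.

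Let $Z_1$ be the set of $x\in Z$ such that $\psi^i(x)$ agrees with $z$ in these positions for all large $i$, and let $Z_2=Z\setminus Z_1$. Membership of $Z_1$ depends only on $x_{-n}\cdots x_n$, so both sets are compact. Also $z\in Z_1$ and $z'\in Z_2$. If two points $(x,t),(y,t')$ of $Z\times J$ have the same image under $\pr_j$, then by \eqref{EQ:asymptotic} the sequences $\psi^i(x)$ and $\psi^i(y)$ agree in positions $-n,\ldots,n$ for all large $i$. Hence the compact sets $\pr_j(Z_1\times J)$ and $\pr_j(Z_2\times J)$ are disjoint. They cover $Q$ and both meet it, contradicting the connectedness of $Q$.
\end{proof}

\begin{remark}
If $\sub$ is tame, then a fixed point of $\psi$ has an expanding letter within a uniformly bounded distance on each side of the origin. It is determined by the block that runs from one of these letters to the other. So $\Per(\sub)$ is finite, and we recover the graph presentation of \cite{MR}.
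\end{remark}

\section{Examples}\label{SEC:examples}

\begin{example}
Consider
\[
\sub_1\colon a\mapsto baab,\ b\mapsto b\qquad\text{and}\qquad\sub_2\colon a\mapsto aab,\ b\mapsto b.
\]
Both are wild. Both are recognisable, since in a substituted sequence the letters $a$ come in isolated pairs, which locate the images of $a$. The map $\sub_1$ moves every $a$ away from the origin, so $\Per(\sub_1)=\{b^\infty\}$ and a graph suffices. On the other hand, if $\xi=\lim_j\sub_2^j(a)$, then $\ldots bbb.b^k\xi$ lies in $\Per(\sub_2)$ for every $k$. So the substitution map of $\sub_2$ requires dimension two.
\end{example}

\subsection{Homeomorphisms Near a Periodic Orbit}
To exclude all stationary presentations of a space, we must consider all of its homeomorphisms. In both of the examples below, $b^\infty$ is the only shift-periodic sequence. Let $C\subset\TS$ be its orbit.

The path components of $\TS$ are the orbits, and only $C$ contains a simple closed curve. So any homeomorphism $H$ of $\TS$ preserves $C$. Suppose that $H$ preserves the orientation of $C$, so that
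\[
H(b^\infty,t)=(b^\infty,h(t)),\qquad h(t+1)=h(t)+1,
\]
with $h$ an increasing homeomorphism of $\R$. For non-periodic $x$ we can write $H(x,t)=(x',h_x(t))$, with $h_x$ a homeomorphism of $\R$.

A \emph{run} is the segment or half-line of a non-periodic orbit that corresponds to a maximal block of letters $b$. By uniform continuity there is a constant $M$ with the following property, and with the corresponding property for $H^{-1}$. If $(x,t)$ has only $b$-tiles within distance $M$ of the origin, then $H(x,t)$ has only $b$-tiles within distance $1$ of the origin, and $h_x(t)-h(t)$ is within $1/4$ of an integer. The \emph{core} of a run is the set of its points at distance at least $M$ from its ends. By connectedness, $H$ maps each core into a single run, and the integer nearest to $h_x-h$ is constant on the core.

\begin{lemma}\label{LEM:runs}
Let $I$ be a run of finite length $\ell>4M+2$. Then $H$ maps the core of $I$ into a run $I'$, preserving orientation, and $H^{-1}$ maps the core of $I'$ into $I$. The length of $I'$ differs from $\ell$ by at most $2M+2$.
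\end{lemma}

\begin{proof}
We have $|h(t)-h(t')-(t-t')|<1$ for all $t,t'$. So $H$ changes the signed length of a segment of a core by less than $2$, and the same holds for $H^{-1}$. The image of the core of $I$ has signed length greater than $\ell-2M-2>2M$, so it meets the core of $I'$. Hence $H^{-1}$ maps the core of $I'$ into $I$. Comparing lengths in both directions gives the last statement.
\end{proof}

\subsection{Dimension Two Is Necessary}

\begin{prop}\label{PROP:no-graph}
The substitution
\[
\sub\colon\quad s\mapsto bscaa,\qquad a\mapsto bab,\qquad b\mapsto b,\qquad c\mapsto c
\]
is recognisable, and $\TS_\sub$ is not homeomorphic to $\varprojlim(\Gamma,f)$ for any self-map $f$ of a finite graph $\Gamma$.
\end{prop}

\begin{proof}
We have $\sub^n(s)=b^nsW_0\cdots W_{n-1}$, where $W_j=c\,b^ja\,b^{2j}a\,b^j$. So $X$ consists of the four orbits of
\[
b^\infty,\qquad x^a=\ldots bb.abb\ldots,\qquad x^c=\ldots bb.cbb\ldots,\qquad x^s=\ldots bb.sW_0W_1W_2\ldots.
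\]
The map $F$ is the identity on $C$ and is an increasing bijection of each of the other three orbits. Hence $\sub$ is recognisable.

Suppose that $\TS=\varprojlim(\Gamma,f)$ with $\Gamma$ a finite graph. Let $H$ be a positive power of $\hat f$ that preserves each orbit and its orientation. Write $H(x^v,t)=(x^v,h_v(t))$ for $v\in\{a,c,s\}$. For $v\in\{a,c\}$, the distance from $(x^v,t)$ to $(b^\infty,t)$ tends to $0$ as $t\to\pm\infty$. So the continuous function $h_v-h$ tends to $0$ modulo $1$, and it has integer limits $k_v^\pm$ at $\pm\infty$.

We first show that $k_c^+=k_c^-$. Let $n_1<n_2<\cdots$ be the positions of the letters $a$ and $c$ in $x^s$, and let $v_i$ be the letter at $n_i$. As $i\to\infty$, the distance from $(x^s,n_i+t)$ to $(x^{v_i},t)$ tends to $0$, locally uniformly in $t$. Apply $H$. For large $i$ we obtain an index $i'$ with $v_{i'}=v_i$ and
\[
h_s(n_i+t)=n_{i'}+h_{v_i}(t)+o(1),
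\]
first for $t=0$ and then, by continuity, locally uniformly in $t$.

Fix a large $t$. For large $i$, the points $n_i+t$ and $n_{i+1}-t$ lie in the core of one run, so their images lie in one run. Hence $(i+1)'=i'+1$, and so $i'=i+3k$ for a fixed integer $k$ and all large $i$. The integer nearest to $h_s-h$ is the same at these two points, which gives
\[
k^+_{v_i}-k^-_{v_{i+1}}=(n_{i'+1}-n_{i'})-(n_{i+1}-n_i).
\]
Comparing the three runs of $W_j$ with those of $W_{j+k}$, we find
\[
k_c^+-k_a^-=k,\qquad k_a^+-k_a^-=2k,\qquad k_a^+-k_c^-=k.
\]
Therefore $k_c^+=k_c^-$. After adding an integer to $h$, we may assume that
\begin{equation}\label{EQ:same-drift}
h_c(y)-h(y)\to0\qquad\text{as }|y|\to\infty.
\end{equation}

Let $J$ be the closed interval with endpoints $0$ and $h_c(0)$. Since $h_c$ is increasing, a forward orbit of $h_c$ that avoids $J$ has constant sign. Choose $j$ such that $\mu_j$ is smaller than both the diameter of $C$ and the distance from $C$ to $\{x^c\}\times J$. Then $\pr_j$ is not constant on $C$. So there are $t_0<t_*<t_1$ such that $\pr_j$ maps $\{b^\infty\}\times[t_0,t_1]$ into an open edge of $\Gamma$, with its value at $t_*$ strictly between its values at $t_0$ and $t_1$. By the intermediate value theorem, for every integer $n$ with $|n|$ large there is $y\in n+[t_0,t_1]$ with $\pr_j(x^c,y)=\pr_j(b^\infty,t_*)$.

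Put $y_i=h_c^i(y)$. By \eqref{EQ:asymptotic}, the distance from $(x^c,y_i)$ to $(b^\infty,h^i(t_*))$ is at most $\mu_j$ and tends to $0$. So $y_i$ avoids $J$ and keeps the sign of $n$. Moreover $|y_i|\to\infty$, and $y_i=h^i(t_*)+m_i+o(1)$ with $m_i\in\Z$. By \eqref{EQ:same-drift},
\[
y_{i+1}=h(y_i)+o(1)=h^{i+1}(t_*)+m_i+o(1),
\]
so $m_i$ is eventually constant. Taking $n>0$ gives $h^i(t_*)\to+\infty$, and taking $n<0$ gives $h^i(t_*)\to-\infty$. This is a contradiction.
\end{proof}

\subsection{Recognisability Cannot Be Omitted}
G\"unther \cite{G} showed that a certain solenoid is not the attractor of any self-map of a manifold. The following is an example of the same phenomenon among substitution tiling spaces.

\begin{prop}\label{PROP:no-complex}
For the tame substitution $\sub\colon a\mapsto aba$, $b\mapsto bbb$, the space $\TS_\sub$ is not homeomorphic to $\varprojlim(\Gamma,f)$ for any self-map $f$ of a finite complex $\Gamma$.
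\end{prop}

\begin{proof}
Suppose that $\TS=\varprojlim(\Gamma,f)$, and let $H=\hat f^{\,2}$, which preserves the orientation of $C$. Every class in $\check H^1(\TS)$ has the form $\pr_{2j}^*\xi$ for some $j$ and some $\xi\in H^1(\Gamma)$. Since $\pr_{2j}H^j=\pr_0$, every class fixed by $H^*$ lies in the finitely generated group $\pr_0^*H^1(\Gamma)$. We obtain a contradiction by showing that $H^*$ fixes a copy of $\Z[1/2]$.

Identify $\check H^1(\TS)$ with the group of homotopy classes of maps $\TS\to\R/\Z$. The finite runs have lengths $3^n$. For large $n$, let $\omega_n\colon\TS\to\R/\Z$ rise linearly from $0$ to $1$ along the core of each run of length $3^n$, and vanish elsewhere.

By Lemma \ref{LEM:runs}, applied to $H$ and to $H^{-1}$, the correspondence $I\mapsto I'$ permutes the runs of length $3^n$ when $n$ is large. So $\omega_n\circ H-\omega_n$ vanishes outside these runs and has winding number zero along each of them. It therefore lifts to a continuous real function, and $H^*[\omega_n]=[\omega_n]$.

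We have $\sub^{n+1}(a)=\sub^n(a)\,b^{3^n}\sub^n(a)$. It follows that the occurrences of $\sub^{n+2}(a)$ in any tiling are disjoint and contain all of its runs of lengths $3^n$ and $3^{n+1}$. Each occurrence contains two runs of the first length and one of the second. Hence $\omega_n-2\omega_{n+1}$ also lifts to a real function, and $[\omega_n]=2[\omega_{n+1}]$.

Finally, a null-homotopic map has uniformly bounded winding along orbit segments, whereas $\omega_n$ winds $2^{k-n-1}$ times along the legal word $\sub^k(a)$ for $k>n$. So $[\omega_n]$ has infinite order, and these classes generate a copy of $\Z[1/2]$.
\end{proof}

\subsection{Discussion}
Theorems \ref{THM:main} and \ref{THM:graph} settle, for every substitution, whether the pair $(\TS_\sub,F)$ has a stationary presentation by a finite complex, and in which least dimension. For the space $\TS_\sub$ alone, Propositions \ref{PROP:no-graph} and \ref{PROP:no-complex} show that neither the dimension nor the hypothesis of recognisability can be improved in general. They do not classify individual spaces. For instance, $b\mapsto bb$ is not recognisable, yet its tiling space is a circle.

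\begin{question}
Is it decidable whether the tiling space of a given non-recognisable substitution is homeomorphic to the inverse limit of a finite complex under a single self-map?
\end{question}

\end{document}
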